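\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\pf}{\mathcal L}
\newcommand{\npf}{\hat{\mathcal L}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Spectral gap for random countable shifts]{A necessary and sufficient condition for the spectral gap of countable alphabet random subshifts}
\author{Claude}
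\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider mixing random subshifts of finite type over a countable alphabet, with locally H\"older potentials. We prove that their transfer operators have a quenched spectral gap if and only if the pressure at infinity is smaller than the pressure. No big images property, local compactness, summability or uniformity in the base is assumed. Among potentials of finite pressure, the gap is an open and dense property. We also characterize the gap on bounded H\"older functions, both with random and with uniform constants. In particular, the theorems of Mayer and Urba\'nski on conformal measures and exponential convergence hold without their conditions (A) and (C), and with a weaker form of (B). An example shows that the classical first return criterion fails for random shifts.
\end{abstract}

\section{Introduction}

Over a finite alphabet, the transfer operator of a H\"older potential on a mixing subshift of finite type always has a spectral gap \cite{Bow}. Over a countable alphabet this remains true for summable potentials on finitely primitive shifts \cite{MaU}, but not in general. The exact condition was found by Cyr and Sarig \cite{CS}: there is a gap on a suitable Banach space if and only if the potential is strongly positive recurrent, and this property is open and dense. Strong positive recurrence means that the pressure at infinity is smaller than the pressure. See \cite{RS}, and also \cite{Sw} for matrices and \cite{GST} for geodesic flows.

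Random shifts over finite alphabets are treated in \cite{BG,Kif}. For countable alphabets, Denker, Kifer and Stadlbauer \cite{DKS} introduced a relative Gurevich pressure. Stadlbauer \cite{St10,St17} proved a Ruelle--Perron--Frobenius theorem, with exponential convergence, under a random big images and preimages property. Mayer and Urba\'nski \cite{MU} obtained conformal measures and a spectral gap for a class of shifts without that property. They assume uniform mixing, a uniformly summable potential, and three further conditions: (A) bounded access, (B) finite range, and
\begin{equation}\tag{C}
\sup\pf_x\1_{[F]^c}\le\kappa_0\inf_{[F]}\pf_x\1\quad\text{for a.e. $x$, with $F$ finite and $\kappa_0<1/4$.}
\end{equation}
Other sufficient conditions come from the theory of positive operators. Ligonni\`ere \cite{Lig} treats ergodic products under a Doeblin minorization on the whole state space. Del Moral, Horton and Jasra \cite{DHJ} treat time-dependent semigroups under Lyapunov and minorization conditions that are uniform in time. Bakhtin and Khanin \cite{BK} treat a class of directed polymers with a sufficiently strong defect.

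Here we determine exactly when a random shift has a spectral gap. Theorem~\ref{main} is the random counterpart of the theorem of Cyr and Sarig. It allows random mixing times, unbounded H\"older constants, and transfer operators that are unbounded in the supremum norm. Theorems~\ref{bounded} and~\ref{uniform} give the exact conditions for a gap on bounded H\"older functions, the second with the uniform constants of \cite{MU}. They show that summable potentials need neither the big images property nor condition (C). We know of no earlier characterization of this kind for random shifts.

The proof builds a Lyapunov weight from a transfer operator penalized on finitely many letters, much as \cite{CS} does for a single operator. We then compare its drift with the growth of the partition functions on those letters. Such comparisons underlie \cite{BCGM,CV}, and decompositions by first and last visits also appear in \cite{BK}. Here the comparison holds only at a set of times of positive density. It yields a two-norm inequality that contains both the upper and the lower bound needed for Bowen's cone contraction \cite{Bow}, which we use in the manner of \cite{MU}. The converse is a perturbation argument in a Lyapunov norm. All results are quenched, and we do not discuss equilibrium states or limit theorems.

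\section{Preliminaries: the random shift}

Let $\theta$ be an invertible, bimeasurable, measure preserving map of a complete probability space $(X,m)$. We assume that $\theta$ is ergodic, except in Theorem~\ref{uniform} and its consequences. Statements about $x\in X$ are meant almost everywhere.

Let $E=\{0,1,2,\dots\}$, let $x\mapsto A(x)$ be a measurable family of $0$--$1$ matrices indexed by $E$, and put
\[
E_x^\infty=\{\om\in E^{\mathbb N}:A_{\om_i\om_{i+1}}(\theta^ix)=1\text{ for all }i\ge0\}.
\]
The metric is $d(\om,\tau)=\exp(-\min\{i:\om_i\ne\tau_i\})$, and the shift $\sigma$ maps $E_x^\infty$ to $E_{\theta x}^\infty$. We write $[w]$ for the cylinder of a word $w$, and $[F]=\{\om:\om_0\in F\}$ for $F\subset E$.

The shift is always assumed to be \emph{mixing}: for all $a,b\in E$ there is $N_{ab}(x)<\infty$ such that, for each $n\ge N_{ab}(x)$, some word $\om_0\dots\om_n$ admissible at $x$ has $\om_0=a$ and $\om_n=b$. Extending each admissible word by always choosing the least admissible letter gives countably many measurable points that are dense in each fiber. Hence the suprema and infima of continuous functions used below are measurable in $x$.

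When $x$ is fixed, an integer subscript $t$ stands for $\theta^tx$. We call $t$ a \emph{$G$-time} if $\theta^tx\in G$. A measurable function $C\ge1$ is \emph{tempered} if $\log C(\theta^tx)=o(|t|)$.

\begin{lem}\label{times}
Let $m(G)>0$.
\begin{enumerate}
\item For all $t\in\Z$ and $a,b\in E$, the letter $b$ at time $t$ can be reached from $a$ at an earlier $G$-time, and leads to $a$ at a later $G$-time.
\item Let $\psi\ge0$ be integrable and $k\ge1$. The sum of $\psi_j$ from the last $G$-time $\le t$ to the $k$th $G$-time $\ge t$ is $o(|t|)$.
\end{enumerate}
\end{lem}

\begin{proof}
The forward part of (1) is clear. For the backward part, choose $N$ such that $G\cap\{N_{ab}\le N\}$ has positive measure, and take a visit to this set before time $t-N$. In (2), Birkhoff's theorem for $\1_G$ shows that the range of summation has length $o(|t|)$. Now apply Birkhoff's theorem to $\psi$.
\end{proof}

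\section{Preliminaries: cones and function spaces}

Fix $\alpha>0$. In this section $\om,\tau$ range over pairs with $\om_0=\tau_0$. A \emph{potential} is a measurable family of functions $\ph_x:E_x^\infty\to\mathbb R$ such that
\[
|\ph_x(j\om)-\ph_x(j\tau)|\le V(x)\,d(\om,\tau)^\alpha\qquad(j\om\in E_x^\infty),
\]
where $\log^+V\in L^1(m)$. Adding a function of $(x,\om_0,\om_1)$ to $\ph$ does not change $V$. Put $\kappa=e^{-\alpha/2}$, $\ep_0=(1-\kappa)/2$, and
\[
H(x)=\sum_{k\ge0}\kappa^{k-1}\bigl(1+V(\theta^{-k-1}x)\bigr),\qquad
\Delta_x(\om,\tau)=e^{H(x)d(\om,\tau)^\alpha}-1 .
\]
Then $H\ge1$ is tempered, it is bounded if $V$ is, and
\begin{equation}\label{H}
\kappa H(\theta x)=\kappa^2H(x)+V(x)+1 .
\end{equation}
We use two cones of real functions on $E_x^\infty$:
\begin{align*}
\cC_x&=\{f\ge0:f(\om)\le(1+\Delta_x(\om,\tau))f(\tau)\},\\
\cC'_x&=\{f\ge0:f(\om)\le(1+\kappa\Delta_x(\om,\tau))f(\tau)\}.
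\end{align*}
Both are preserved by multiplication with nonnegative functions of $\om_0$. If $f\in\cC_x$, then $\sup_{[a]}f\le e^{H(x)}\inf_{[a]}f$.

A \emph{weight} is a measurable family of strictly positive functions $W_x\in\cC'_x$. Set
\[
|g|_W=\sup\frac{|g|}{W_x},\qquad
\|g\|_W=|g|_W+\sup_{\om\ne\tau}\frac{|g(\om)-g(\tau)|}{\Delta_x(\om,\tau)W_x(\tau)},
\]
and let $\cB_x(W)$ be the Banach space of functions with $\|g\|_W<\infty$. As in \cite{MU}, $\cH_\alpha(E_x^\infty)$ is the space with norm
\[
\|g\|_\alpha=\|g\|_\infty+\sup_{\om\ne\tau}|g(\om)-g(\tau)|/d(\om,\tau)^\alpha .
\]

\begin{lem}\label{cones}
\begin{enumerate}
\item If $f\in\cC_x$, then $\|f\|_W\le2|f|_W$.
\item If $f\in\cC'_x$, $|g|\le\ep_0f$ and $|g(\om)-g(\tau)|\le\ep_0\Delta_xf(\tau)$, then $f+g\in\cC_x$. In particular, $W_x+\ep_0g\in\cC_x$ whenever $\|g\|_W\le1$.
\item If $1\le W_x\le w$, then $\|g\|_W\le\|g\|_\alpha\le3wH(x)\|g\|_W$.
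\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from $|f(\om)-f(\tau)|\le\Delta_xf(\tau)$. For (2), note that $(1+\Delta_x)(f+g)(\tau)-(f+g)(\om)$ is at least
\[
(1-\kappa)\Delta_xf(\tau)-\Delta_x|g(\tau)|-|g(\om)-g(\tau)|\ge0 .
\]
For (3), use $d^\alpha\le\Delta_x$ and $\min(2,\Delta_x)\le2H(x)d^\alpha$.
\end{proof}

\section{Transfer operators and pressure}

The transfer operators of $\ph$ are
\[
\pf_xg(\om)=\sum_{j:\,j\om\in E_x^\infty}e^{\ph_x(j\om)}g(j\om),\qquad\om\in E^\infty_{\theta x}.
\]
We write $\pf_x^n=\pf_{\theta^{n-1}x}\cdots\pf_x$ and $\pf_{s,t}=\pf^{t-s}_{\theta^sx}$, and use the same notation for other families of operators. The operator killed on $F\subset E$ is $\pf_{F,x}g=\pf_x(\1_{[F]^c}g)$.

\begin{lem}\label{op}
If $f\in\cC_x$ and $\pf_xf$ is finite, then $\pf_xf\in\cC'_{\theta x}$. If $\pf_xW_x\le KW_{\theta x}$, then $\pf_x:\cB_x(W)\to\cB_{\theta x}(W)$ has norm at most $6K/\ep_0$.
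\end{lem}

\begin{proof}
For $\om_0=\tau_0$, a termwise comparison gives $\pf_xf(\om)\le e^{(V(x)+\kappa^2H(x))d^\alpha}\pf_xf(\tau)$. By \eqref{H} and convexity, the factor is at most $1+\kappa\Delta_{\theta x}$. If $\|g\|_W\le1$, write $\ep_0g=(W_x+\ep_0g)-W_x$ and apply Lemma~\ref{cones}.
\end{proof}

Define the partition functions
\[
Z_n(x;a,b)=\inf_{[b]}\pf_x^n\1_{[a]},\qquad Z_{s,t}(a,b)=Z_{t-s}(\theta^sx;a,b).
\]
They are positive exactly when a connecting word exists, and
\begin{equation}\label{super}
Z_{s,t}(a,b)Z_{t,u}(b,b')\le Z_{s,u}(a,b'),\qquad\sup_{[b]}\pf_{s,t}\1_{[a]}\le e^{H_t}Z_{s,t}(a,b).
\end{equation}
Since mixing times are random, $Z_n$ may vanish with positive probability for every $n$. We therefore define the pressure by inducing.

\begin{dfn}
The potential $\ph$ is \emph{tame} if there are a letter $a$ and a set $Y$ of positive measure such that $f_k(x)=\log Z_{r_k(x)}(x;a,a)$ is integrable over $Y$ for all large $k$. Here $r_k$ is the $k$th return time to $Y$.
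\end{dfn}

For $Y=X$ this just says that $\log Z_n(\cdot\,;a,a)\in L^1(m)$ for large $n$. Tameness is no restriction for our purpose, since every potential with a spectral gap will turn out to be tame.

\begin{lem}\label{pressure}
Let $\ph$ be tame, with $f_k$ integrable for $k\ge k_0$. Then all $Z_n$ are finite. Put
\begin{equation}\label{P}
P(\ph)=\sup_{k\ge k_0}\frac1k\int_Yf_k\,dm\in(-\infty,\infty].
\end{equation}
For every finite $F$ and $\delta>0$ there is $G_0$ with $m(G_0)>1-\delta$ such that, for all $j\in E$ and $b\in F$,
\[
\frac1t\log Z_{0,t}(j,b)\to P(\ph),\qquad\frac1{|s|}\log Z_{s,0}(b,j)\to P(\ph)
\]
as $t\to\infty$ and $s\to-\infty$ along $G_0$-times. Adding to $\ph$ a bounded potential preserves tameness, and the same $G_0$ serves for the sum.
\end{lem}

\begin{proof}
Finiteness follows from \eqref{super} and Lemma~\ref{times}(1), by prolonging a word at both ends to $a$ at distant $Y$-times.

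Let $S$ be the first return map to $Y$. The sequence $(f_k)$ is superadditive over $S$. For $q\ge k_0$, Kingman's theorem \cite{Kin} for $S^q$ shows that $f_{iq}/(iq)$ converges to an $S^q$-invariant function. Every large $k$ lies between two multiples of $q$ whose distances from $k$ are in $[q,2q]$. As $f_l\circ S^n=o(n)$ for $l\ge k_0$, superadditivity shows that the whole sequence $f_k/k$ converges. Its limit is invariant under $S^q$ and $S^{q+1}$, so it is constant, and by Kingman's theorem it equals $P(\ph)/m(Y)$. The same argument applies to $f_k\circ S^{-k}$. Since $r_k/k\to1/m(Y)$, both assertions hold for $j=b=a$, $x\in Y$, along $Y$-times.

By Lemma~\ref{times}(1), for every $t$ and $b$ there are $Y$-times $t^-<t<t^+$ with $Z_{t^-,t}(a,b)>0$ and $Z_{t,t^+}(b,a)>0$. Let $G_0$ consist of the points for which, at $t=0$ and for all $b\in F$, one can take $|t^\pm|\le L$ and both quantities at least $1/L$. For large $L$ we have $m(G_0)>1-\delta$. For large $G_0$-times $t$, \eqref{super} gives
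\[
\Gamma^{-1}Z_{0^+,t^-}(a,a)\le Z_{0,t}(j,b)\le\Gamma Z_{0^-,t^+}(a,a),
\]
with $\Gamma$ depending only on $x$, $j$ and $L$. This proves the first limit, and the second is symmetric. A perturbation bounded by $T$ changes $\log Z_n$ by at most $nT$, and $r_k\in L^1(Y)$. This gives the last assertion.
\end{proof}

Thus the \emph{pressure} $P(\ph)$ is the limit in measure of $\frac1n\log Z_n(\cdot\,;a,b)$, and it does not depend on $a$, $b$ or $Y$. The \emph{pressure at infinity} is
\[
P_\infty(\ph)=\inf\{P(\ph-T\1_{[F]}):F\subset E\text{ finite},\ T>0\}.
\]

\section{Conformal measures and main theorems}

A \emph{random conformal measure} is a measurable family of nonzero Borel measures $\nu_x$ on $E_x^\infty$, finite on cylinders, such that $\pf_x^*\nu_{\theta x}=\lambda_x\nu_x$ for a measurable $\lambda>0$. We then put $\npf_x=\lambda_x^{-1}\pf_x$ and $\lambda_x^n=\lambda_x\cdots\lambda_{\theta^{n-1}x}$.

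A family of normed spaces $\cB_x$ of continuous functions on $E_x^\infty$ is \emph{admissible} if it has two properties. First, for $g\in\cB_x$ the series $\pf_xg$ converges absolutely and belongs to $\cB_{\theta x}$. Second, for every letter $a$ there is a finite measurable $D_a$ with
\[
\|\1_{[a]}\|\le D_a(x),\qquad\|\1_{[a]}g\|+\sup_{[a]}|g|\le D_a(x)\|g\|\quad(g\in\cB_x).
\]
The spaces $\cB_x(W)$ and $\cH_\alpha(E_x^\infty)$ always have the second property.

\begin{dfn}
An admissible family carries a \emph{spectral gap} if the following exist:
\begin{itemize}
\item a random conformal measure $\nu$, positive on nonempty cylinders, with $\log\lambda\in L^1(m)$;
\item a measurable family of strictly positive $h_x\in\cB_x$ with $\npf_xh_x=h_{\theta x}$ and $\nu_x(h_x)=1$;
\item a number $\vartheta\in(0,1)$ and a finite measurable $C\ge1$ such that $\|h_x\|\le C(x)$, $\nu_x(|g|)\le C(x)\|g\|$ and
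\begin{equation}\label{gap}
\|\npf_x^ng-\nu_x(g)h_{\theta^nx}\|\le C(x)\vartheta^n\|g\|\qquad(g\in\cB_x,\ n\ge0).
\end{equation}
\end{itemize}
The gap is \emph{tempered} if $C$ is tempered. It is \emph{uniform} if $C$ is constant and $\log\lambda\in L^\infty(m)$.
\end{dfn}

The probability measures $\mu_x=h_x\nu_x$ then satisfy $\mu_x\circ\sigma^{-1}=\mu_{\theta x}$. Our main result is the following.

\begin{thm}\label{main}
For a potential $\ph$ on a mixing random shift over an ergodic base, the following are equivalent.
\begin{enumerate}
\item $\ph$ is tame and $P_\infty(\ph)<P(\ph)<\infty$.
\item $\ph$ is tame and $P(\ph-T\1_{[a]})<P(\ph)<\infty$ for all $a\in E$ and $T>0$.
\item For some weight $W$, the family $\cB_x(W)$ is admissible and carries a tempered spectral gap.
\item Some admissible family carries a spectral gap.
\end{enumerate}
In this case $\int\log\lambda\,dm=P(\ph)$.
\end{thm}

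As for deterministic shifts, $\nu_x$ may be infinite in this generality. On bounded H\"older functions it is finite, and the criterion takes the following form.

\begin{thm}\label{bounded}
Suppose that $\log^+\|\pf_x\1\|_\infty\in L^1(m)$. The spaces $\cH_\alpha(E_x^\infty)$ carry a spectral gap if and only if $\ph$ is tame and, for some finite $F$ and some $n\ge1$,
\begin{equation}\label{avg}
\frac1n\int\log\|\pf_{F,x}^n\1\|_\infty\,dm<P(\ph).
\end{equation}
The gap can then be chosen tempered, with all $\nu_x$ probability measures.
\end{thm}

For uniform constants we need a uniform form of mixing.
\begin{itemize}
\item[(M)] For all $a,b\in E$ there is an integer $N_{ab}$ such that $\essinf_xZ_n(x;a,b)>0$ for every $n\ge N_{ab}$.
\end{itemize}

\begin{thm}\label{uniform}
Let $\theta$ be not necessarily ergodic. Suppose that $V(x)$ and $\|\pf_x\1\|_\infty$ are essentially bounded and that \textup{(M)} holds. The following are equivalent.
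\begin{enumerate}
\item There are a finite set $F$, a letter $a$ and $n\ge\max(1,N_{aa})$ such that
\begin{equation}\label{Cstar}
\|\pf^n_{F,x}\1\|_\infty\le\tfrac12Z_n(x;a,a)\quad\text{for a.e. }x.
\end{equation}
\item The spaces $\cH_\alpha(E_x^\infty)$ carry a uniform spectral gap in which all $\nu_x$ are probability measures and $\essinf_x\mu_x([a])>0$ for every letter $a$.
\end{enumerate}
\end{thm}

\begin{cor}\label{summable}
Let $\delta_l(x)=\|\pf_x\1_{[\{0,\dots,l\}]^c}\|_\infty$. In Theorem~\ref{bounded}, condition \eqref{avg} holds if $\ph$ is tame and $\delta_l\to0$ almost everywhere. In Theorem~\ref{uniform}, condition \eqref{Cstar} holds if $\delta_l\to0$ in $L^\infty(m)$.
\end{cor}

\begin{proof}
In the first case $\int\log\delta_l\,dm\to-\infty$ by monotone convergence. In the second, fix $n\ge\max(1,N_{00})$ and choose $l$ with $\|\delta_l\|_{L^\infty}^n\le\frac12\essinf Z_n(\cdot\,;0,0)$.
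\end{proof}

In \cite{MU}, the mixing times do not depend on $x$. The functions $V$ and $\pf_x\1$ are bounded, $\ph$ is bounded on each $[a]$ uniformly in $x$, and $\delta_l\to0$ in $L^\infty$. Under these assumptions (M) holds as soon as the connecting words of each length can be chosen from a finite set independent of $x$. This is automatic under the finite range condition (B), and also whenever $A$ is nonrandom. Hence \emph{both main theorems of \cite{MU} hold with \textup{(A)} and \textup{(C)} deleted and \textup{(B)} weakened to \textup{(M)}.}

\begin{cor}\label{dense}
Among tame potentials of finite pressure, those satisfying the conditions of Theorem~\ref{main} form an open and dense set for the uniform distance. In fact, for every such $\ph$, with or without a gap, and every $\ep>0$, the potential $\ph+\ep\1_{[F]}$ has a gap for all sufficiently large finite $F$.
\end{cor}

\begin{proof}
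Both $P$ and $P_\infty$ are $1$-Lipschitz, which gives openness. Let $\ph_F=\ph-\ep\1_{[F]^c}$. As $F\uparrow E$, the difference between the functions $\pf^n_x\1_{[a]}$ for $\ph$ and for $\ph_F$ decreases pointwise to $0$. It lies in $\cC_{\theta^nx}$, so it tends to $0$ uniformly on $[a]$. By \eqref{P} and monotone convergence, $P(\ph_F)\uparrow P(\ph)$. So for large $F$,
\[
P(\ph+\ep\1_{[F]})=P(\ph_F)+\ep>P(\ph)\ge P_\infty(\ph+\ep\1_{[F]}).\qedhere
\]
\end{proof}

The next statement concerns the gaps constructed in Theorems~\ref{main}(3), \ref{bounded} and~\ref{uniform}.

\begin{cor}\label{unique}
Up to a factor depending on $x$, $\nu$ is the only random conformal measure that integrates all functions of $\cB_x$. Given $\nu$, the family $h_x\in\cB_x$ is unique. Moreover, for bounded Borel $f$ and $g\in\cH_\alpha(E_x^\infty)$,
\[
|\mu_x(g\cdot f\circ\sigma^n)-\mu_x(g)\mu_{\theta^nx}(f)|\le C(x)^2\vartheta^n\|f\|_\infty\|g\|_\alpha .
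\]
\end{cor}

\section{Examples}

\subsection{A nearest neighbor shift}
Let $A_{ij}=1$ exactly when $|i-j|\le1$, and let $\ph(\om)=-\log(1+\om_0)$. If $F$ is finite and $q=\max F$, then
\[
\sup\pf\1_{[F]^c}\ge\frac1{q+2}+\frac1{q+3}+\frac1{q+4},\qquad
\inf_{[F]}\pf\1\le\frac1q+\frac1{q+1}+\frac1{q+2},
\]
where the term $1/q$ is omitted if $q=0$. The ratio is at least $1/3$, so (C) fails for every $F$. Corollary~\ref{summable} gives a uniform gap for $\ph$, and for its sum with any bounded random potential having bounded $V$.

\subsection{Polymers with a defect line}
Take the alphabet $\Z^k$, with $A_{ij}=1$ when $|i-j|_1\le1$. Let $x=(x(t,j))$ be a field of independent standard Gaussian variables, and let $\theta$ shift $t$. Put $\ph^u_x(\om)=x(0,\om_0)+u\1_{[0]}(\om)$. Here $\|\pf_x\1\|_\infty=\infty$. The potential is tame with $Y=X$. The constant path and Jensen's inequality give
\[
u\le P(\ph^u)\le\log(2k+1)+\tfrac12+u^+.
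\]
The function $u\mapsto P(\ph^u)$ is convex and nondecreasing. So there is $u_c\in[-\infty,\infty)$ such that it is constant up to $u_c$ and strictly increasing afterwards. By Theorem~\ref{main}, there is a spectral gap exactly when $u>u_c$, that is, throughout the pinned phase.

\subsection{First returns do not detect the gap}
For a single irreducible aperiodic matrix, strong positive recurrence holds as soon as the first return weights of a letter have exponential growth rate smaller than the pressure; compare \cite{Sw}. This is false for random shifts.

Let $\theta x=x+1$ on the dyadic integers $\Z_2$, with Haar measure. Consider the graph with a vertex $0$ and, for each $k\ge0$, one loop of length $2^k$ at $0$, the loops being otherwise disjoint. On the first edge of the $k$th loop, let $e^{\ph_x}$ equal $\frac14(k+1)^{-2}$ if $x\in2^k\Z_2$, and $\frac14e^{-4^k}$ otherwise. Let $\ph=0$ on all other edges. The weights leaving each vertex sum to at most $1$, so $4^{-n}\le Z_n(x;0,0)\le1$. Thus $\ph$ is tame and $P(\ph)\le0$.

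For $x\ne0$ and large $n$, the first return weight of length $n$ is at most $e^{-n^2}$. Its growth rate is therefore $-\infty$. On the other hand, $[0,n)$ splits into at most $2\log_2n+2$ intervals $[j,j+2^k)$ with $x+j\in2^k\Z_2$. Running through the corresponding loops shows that the partition function of $\ph-T\1_{[0]}$ is at least
\[
\bigl(\tfrac14e^{-T}(1+\log_2n)^{-2}\bigr)^{2\log_2n+2}=e^{-o(n)}.
\]
Hence $P(\ph-T\1_{[0]})=P(\ph)=0$, and no admissible family carries a gap.

\section{The existence of Lyapunov weights}

The sufficiency parts of the three theorems all rest on the following notion.

\begin{dfn}
A \emph{Lyapunov structure} consists of a bounded measurable $p:X\to\mathbb R$, a weight $W$, a nonempty finite set $F$, measurable sets $G'\subset G\subset X$, and constants $K\ge1$, $N\ge1$, $c>0$. The operators and partition functions of $\ph-p$ are required to satisfy:
\begin{itemize}
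\item[(L1)] $\pf_xW_x\le KW_{\theta x}$. Moreover, $\pf_xW_x(\om)\le W_{\theta x}(\om)$ unless $\theta x\in G$ and $\om_0\in F$.
\item[(L2)] If $x\in G$, then $H(x)\le K$, and $1\le W_x\le K$ on $[F]$.
\item[(L3)] If $s,t$ are $G$-times, one of them is a $G'$-time, and $t-s\ge N$, then $Z_{s,t}(b,b')\ge e^{c(t-s)}$ for all $b,b'\in F$.
\end{itemize}
\end{dfn}

\begin{prop}\label{lyap}
A Lyapunov structure exists in each of the following cases.
\begin{enumerate}
\item Under condition \textup{(1)} of Theorem~\ref{main}, with $m(G')>0$.
\item For tame $\ph$ under the hypothesis of Theorem~\ref{bounded} and \eqref{avg}, with $m(G')>0$ and $1\le W_x\le w(x)$, where $w$ is tempered.
\item Under the hypotheses of Theorem~\ref{uniform} and \eqref{Cstar}, with $G'=X$ and $1\le W\le K$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a nonempty finite $F$ and $T>0$, put $\cM_xg=e^{-T\1_{[F]}}\pf_xg$. On nonnegative functions, $\cM_x^n$ is at most $e^T$ times the $n$th transfer operator of $\ph-T\1_{[F]}$. Given also a bounded function $q$ on $X$ and functions $U_x\ge0$ depending only on $\om_0$, define
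\begin{equation}\label{W}
W_t=\sum_{s\le t}e^{-(q_s+\dots+q_{t-1})}\cM_{s,t}U_s .
\end{equation}
If the series converges, then $W_x\in\cC'_x$ and $W_{\theta x}=U_{\theta x}+e^{-q(x)}\cM_xW_x$. Hence
\begin{equation}\label{drift}
W\ge U,\qquad e^{-q(x)}\pf_xW_x\le e^{T\1_{[F]}}W_{\theta x}.
\end{equation}

(1) Choose $F$, $T$, a constant $q$ and $\delta>0$ with
\[
P(\ph-T\1_{[F]})<q<q+2T\delta<P(\ph),\qquad\delta<\tfrac12 .
\]
Take $G_0$ from Lemma~\ref{pressure}, and let $U_x=\1_{G_0}(x)\1_{[F]}$. The series \eqref{W} converges by that lemma and \eqref{super}. It is strictly positive by Lemma~\ref{times}(1). For large $K\ge e^T$, the set $G$ of $x\in G_0$ satisfying the bounds in (L2) has measure greater than $1-2\delta$. Put
\[
p(x)=q+T\1_{X\setminus G}(\theta x).
\]
Then \eqref{drift} gives (L1), and $2c:=P(\ph)-\int p\,dm$ is positive. By Lemma~\ref{pressure} and Birkhoff's theorem, the partition functions of $\ph-p$ between letters of $F$ grow at rate $2c$ along $G$-times, both forwards and backwards. So for large $N$, the set $G'$ of $x\in G$ at which these functions are at least $e^{cn}$ for all lengths $n\ge N$, in both directions, has positive measure. This is (L3).

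(2) Let $u_n(x)$ be the supremum of $\pf_x^n\1$ for the potential $\ph-T\1_{[F]}$. This sequence is submultiplicative, and
\begin{equation}\label{un}
u_n(x)\le\|\pf_{F,x}^n\1\|_\infty+e^{-T}\|\pf_x^n\1\|_\infty .
\end{equation}
Take $F\ne\emptyset$ and $n$ from \eqref{avg}. By monotone convergence, $\frac1n\int\log u_n\,dm<q<P(\ph)$ for some large $T$ and some constant $q$. Take $U=\1$. By Kingman's theorem, $w(x)=\sup W_x$ is finite. Moreover,
\[
w(\theta x)\le(1+e^{-q}\|\pf_x\1\|_\infty)\,w(x).
\]
Estimating $w_t$ from the last visit to a set on which $w$ is bounded, Lemma~\ref{times}(2) shows that $w$ is tempered. Now choose $\delta$, $G$, $p$ and $G'$ as in (1).

(3) Let $l$ be the integer in \eqref{Cstar}; we may enlarge $F$ to be nonempty. By \eqref{un} and (M), we have $u_l\le\frac34Z_l(\cdot\,;a,a)$ for large $T$. The function $z=\frac1l\log Z_l(\cdot\,;a,a)$ is bounded. Fix a residue $i$ modulo $l$. For large $n$, cut $[0,n]$ into blocks of length $l$ that start at times congruent to $i$, and two end pieces. Take the end pieces of bounded length, but longer than $N_{ab}$ and $N_{ba}$ for all $b\in F$. Submultiplicativity of $u_n$, \eqref{super} and (M) give, for $b,b'\in F$,
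\[
\log u_n\le\sum_j\bigl(lz_j+\log\tfrac34\bigr)+O(1),\qquad
\log Z_{0,n}(b,b')\ge\sum_jlz_j-O(1).
\]
Here the sums run over $0\le j<n$ with $j\equiv i$, and the errors are uniform in $x$. Averaging over $i$, and putting $4c=\frac1l\log\frac43$, we get
\[
\log u_n\le\sum_{j=0}^{n-1}z_j-4cn+O(1),\qquad\log Z_{0,n}(b,b')\ge\sum_{j=0}^{n-1}z_j-O(1).
\]
Take $U=\1$, $p=q=z-2c$ and $G=G'=X$. The first estimate shows that $W$ is bounded, and the second gives (L3). Finally, \eqref{drift} gives (L1).
\end{proof}

\section{Conformal functionals and a two-norm inequality}

In this section and the next we fix one of the structures of Proposition~\ref{lyap}. We replace $\ph$ by $\ph-p$, which only divides $\lambda$ by $e^p$. We also fix $x$, and put $\chi_t=\1_{[F]}$ at $G$-times and $\chi_t=0$ at other times. Note that $\chi_t\le W_t$. Set
\[
B=K^N\Bigl(K+\frac{K^2}{e^c-1}\Bigr),\qquad B_1=K^Ne^K.
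\]

\begin{lem}\label{harnack}
Let $s$ and $t\ge s+N$ be $G'$-times. Then
\begin{equation}\label{first}
\pf_{s,t}W_s\le B\,\pf_{s,t}\chi_s\quad\text{on }[F].
\end{equation}
Moreover, for every $f\in\cC_s$ with $|f|_W<\infty$,
\begin{equation}\label{last}
|\pf_{s,t}f|_W\le K^N|f|_W+B_1\inf_{[F]}\pf_{s,t}f .
\end{equation}
\end{lem}

\begin{proof}
By (L1) and (L2), $\pf_{u-1}W_{u-1}\le W_u+K^2\chi_u$. Use the bound $\pf W\le KW$ for the first $N$ steps, and this inequality afterwards. The result is
\[
\pf_{s,t}W_s\le K^N\Bigl(W_t+K^2\sum_{s+N<u\le t}\pf_{u,t}\chi_u\Bigr).
\]
By (L3), $\chi_u\le e^{-c(u-s)}\pf_{s,u}\chi_s$ for $u\ge s+N$. So the term with index $u$ is at most $e^{-c(u-s)}\pf_{s,t}\chi_s$. On $[F]$ we also have $W_t\le K\le K\pf_{s,t}\chi_s$. This proves \eqref{first}.

Now put $f_u=\pf_{s,u}f\in\cC_u$. Where $\chi_u=0$, (L1) gives $f_u\le|f_{u-1}|_WW_u$. Where $\chi_u=1$, we have $W_u\ge1$. Hence
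\[
|f_u|_W\le\max\bigl(|f_{u-1}|_W,\|\chi_uf_u\|_\infty\bigr).
\]
If $u\le t-N$ is a $G$-time and $b\in F$, then (L2) and (L3) give
\[
\sup_{[b]}f_u\le e^K\inf_{[b]}f_u\le e^K\inf_{[F]}f_t .
\]
By induction, $|f_{t-N}|_W\le\max(|f|_W,e^K\inf_{[F]}f_t)$. Since $|f_t|_W\le K^N|f_{t-N}|_W$, inequality \eqref{last} follows.
\end{proof}

Choose measurable points $\xi_x\in[F]$. For $G'$-times $t\ge s$, define
\[
\ell_s^t(g)=\frac{\pf_{s,t}g(\xi_t)}{\pf_{s,t}W_s(\xi_t)}\qquad(|g|_W<\infty).
\]
These functionals are positive, and $\ell_s^t(W_s)=1$. Let $\nu_s$ be their limit along a free ultrafilter on the positive $G'$-times, the same ultrafilter for all $s$. For now $\nu_s$ is only a positive functional attached to the chosen orbit. Measurability and countable additivity are proved in Lemma~\ref{measure}.

The identity $\ell^t_{s+1}(\pf_sg)=\ell_{s+1}^t(\pf_sW_s)\,\ell_s^t(g)$ passes to the limit, so
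\[
\nu_{s+1}(\pf_sg)=\lambda_s\nu_s(g),\qquad\lambda_s:=\nu_{s+1}(\pf_sW_s)\le K .
\]
For $G'$-times $s$ and $t\ge s+N$, \eqref{first} and (L3) give
\begin{equation}\label{low}
\nu_s(\chi_s)\ge\frac1B,\qquad
\lambda_s\cdots\lambda_{t-1}=\nu_t(\pf_{s,t}W_s)\ge\nu_t(\pf_{s,t}\chi_s)\ge\frac{e^{c(t-s)}}B .
\end{equation}
In particular every $\lambda_s$ is positive. The operators $\npf_s=\lambda_s^{-1}\pf_s$ satisfy $\nu_{s+1}\circ\npf_s=\nu_s$.

\begin{prop}\label{twonorm}
Let $s$ and $t\ge s+N$ be $G'$-times, and let $f\in\cC_s$ with $|f|_W<\infty$. Then
\[
\nu_s(f)\le|\npf_{s,t}f|_W\le K^NBe^{-c(t-s)}|f|_W+B_1\inf_{[F]}\npf_{s,t}f,
\]
and $\inf_{[F]}\npf_{s,t}f\le B\nu_s(f)$.
\end{prop}

\begin{proof}
We have $\nu_s(f)=\nu_t(\npf_{s,t}f)$. The first inequality follows from $\nu_t(W_t)=1$, and the last from $\nu_t(\chi_t)\ge1/B$. The middle one is \eqref{last} divided by $\lambda_s\cdots\lambda_{t-1}$, combined with \eqref{low}.
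\end{proof}

\section{Cone contraction and the spectral gap}

\subsection{Invariant cones}
Put $R=1+2BB_1$ and $\eta=\ep_0/(2B_1)$. Choose an integer $N_1\ge N$ with $K^NBRe^{-cN_1}\le1/2$. Define
\[
\cK_s=\{f\in\cC_s:|f|_W\le R\,\nu_s(f)\},\qquad
\cR_{s,t}f=\npf_{s,t}f-\eta\,\nu_s(f)\chi_t .
\]

\begin{lem}\label{bowen}
Let $s$ and $t\ge s+N_1$ be $G'$-times, and let $f\in\cK_s$. Then $\cR_{s,t}f\in\cK_t$ and $\nu_t(\cR_{s,t}f)\le(1-\eta/B)\nu_s(f)$.
\end{lem}

\begin{proof}
We may assume $\nu_s(f)=1$. Proposition~\ref{twonorm} gives
\begin{equation}\label{two}
\inf_{[F]}\npf_{s,t}f\ge\frac1{2B_1},\qquad|\npf_{s,t}f|_W\le\frac12+BB_1=\frac R2 .
\end{equation}
Since $\npf_{s,t}f\in\cC'_t$ and $\eta\chi_t\le\ep_0\npf_{s,t}f$, Lemma~\ref{cones}(2) shows that $\cR_{s,t}f\in\cC_t$. Also $|\cR_{s,t}f|_W\le R/2$, while $\nu_t(\cR_{s,t}f)=1-\eta\nu_t(\chi_t)$ lies in $[1/2,1-\eta/B]$.
\end{proof}

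Let $J_{s,t}$ be the number of $G'$-times in $[s,t)$, and put $\gamma=(1-\eta/B)^{1/N_1}$.

\begin{prop}\label{contract}
There is a constant $B_2$ such that, if $s<t$ are $G'$-times with $J_{s,t}\ge N_1$, then
\[
\|\npf_{s,t}g\|_W\le B_2\gamma^{J_{s,t}}\|g\|_W\qquad\text{for all }g\in\cB_s(W)\cap\ker\nu_s .
\]
\end{prop}

\begin{proof}
Let $\|g\|_W\le1$. Both $W_s$ and $W_s+\ep_0g$ lie in $\cK_s$ and have $\nu_s$-value $1$. With $k=\lfloor J_{s,t}/N_1\rfloor$, choose $G'$-times $s=t_0<\dots<t_k=t$ with gaps at least $N_1$. Let $\cR$ be the composition of the operators $\cR_{t_{i-1},t_i}$. It is linear and agrees with $\npf_{s,t}$ on $\ker\nu_s$, so
\[
\ep_0\npf_{s,t}g=\cR(W_s+\ep_0g)-\cR W_s .
\]
By Lemmas~\ref{bowen} and~\ref{cones}(1), each term on the right has norm at most $2R(1-\eta/B)^k$.
\end{proof}

\subsection{The conformal measure and the invariant density}

\begin{lem}\label{measure}
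On $\cB_s(W)$, the functional $\nu_s$ is integration against $\nu_{\theta^sx}$, where $(\nu_x)$ is a random conformal measure that is positive on nonempty cylinders. Moreover $\log\lambda\in L^1(m)$, and $\log\lambda\in L^\infty(m)$ if $G'=X$.
\end{lem}

\begin{proof}
We have
\[
\ell_s^t(g)-\nu_s(g)=\frac{\npf_{s,t}(g-\nu_s(g)W_s)(\xi_t)}{\npf_{s,t}W_s(\xi_t)} .
\]
Let $s'\ge s$ be a $G'$-time. As $t\to\infty$ along $G'$-times, the numerator tends to $0$ uniformly for $\|g\|_W\le1$. This follows from Lemma~\ref{op} on $[s,s']$, Proposition~\ref{contract} and (L2). The denominator is eventually at least $1/(2B_1)$, by Proposition~\ref{twonorm} applied to $\npf_{s,s'}W_s$. So $\ell_s^t\to\nu_s$ in the dual norm of $\cB_s(W)$. Consequently $\nu_s$ and $\lambda_s$ depend only on $\theta^sx$, and they do so measurably.

If $u$ is a bounded function of the first $k$ letters, then $\|uW_s\|_W\le C_k\|u\|_\infty$ for a constant $C_k$. Each functional $u\mapsto\ell_s^t(uW_s)$ is a probability distribution on words of length $k$, and these distributions therefore converge in total variation. The limits are probability distributions, consistent in $k$. By Kolmogorov's theorem they define a probability measure $\pi_s$ on $E_s^\infty$.

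For $g\in\cB_s(W)$, the function $g/W_s$ is bounded and uniformly continuous. It is thus a uniform limit of such functions $u$. As $|\nu_s(\cdot)|\le|\cdot|_W$, we get $\nu_s(g)=\int g/W_s\,d\pi_s$. The conformality relation holds on cylinders, hence on all Borel sets. For an admissible word $w$, mixing gives $\pf_{s,t}\1_{[w]}>0$ on $[F]$ for large $t$. So $\nu_s([w])>0$ by \eqref{low}.

Finally, $\log\lambda\le\log K$. By \eqref{low}, its Birkhoff averages do not tend to $-\infty$, so in the ergodic case it is integrable. If $G'=X$, then \eqref{low} gives $\lambda\ge K^{1-N}/B$.
\end{proof}

\begin{lem}\label{density}
There is a measurable family of strictly positive $h_x\in\cB_x(W)$ with $\npf_xh_x=h_{\theta x}$ and $\nu_x(h_x)=1$. For $x\in G'$ we have $\|h_x\|_W\le R$, and $h_x\ge1/(2B_1)$ on $[F]$.
\end{lem}

\begin{proof}
Let $s'\le s-N_1$ be $G'$-times. By \eqref{two}, the function $\npf_{s',s}W_{s'}-W_s\in\ker\nu_s$ has norm at most $R+2$. Proposition~\ref{contract} then shows that $\npf_{s,t}W_s$ is Cauchy as $s\to-\infty$ along $G'$-times. This holds first for $G'$-times $t$, and then for all $t$ by Lemma~\ref{op}. The limit $h_t\in\cC_t$ is measurable, equivariant and normalized. The bounds follow from \eqref{two}. Positivity everywhere follows from Lemma~\ref{times}(1), or from (M) in the uniform case.
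\end{proof}

\subsection{Proofs of the sufficiency statements}

\begin{proof}[Proof of Theorem~\ref{main}, $(1)\Rightarrow(3)$]
By Lemma~\ref{op}, the family $\cB_x(W)$ is admissible and $\|\npf_x\|\le e^{\psi(x)}$, where $\psi=\log(6K/(\ep_0\lambda))$ is nonnegative and integrable. Let $\Psi_t$ be the sum of $\psi_j$ from the last $G'$-time $\le t$ to the $(N_1+1)$th $G'$-time $\ge t$. Then $\|h_t\|_W\le Re^{\Psi_t}$. For a constant $B_3\ge1$, all $s\le t$ and all $g\in\cB_s(W)\cap\ker\nu_s$,
\begin{equation}\label{all}
\|\npf_{s,t}g\|_W\le B_3e^{\Psi_s+\Psi_t}\gamma^{J_{s,t}}\|g\|_W .
\end{equation}
Indeed, if $J_{s,t}\le N_1$, the bound $\|\npf\|\le e^\psi$ suffices. Otherwise use that bound up to the first $G'$-time in $[s,t]$ and after the last one, and Proposition~\ref{contract} in between.

Choose $\vartheta$ with $\gamma^{m(G')}<\vartheta<1$, and put
\[
C(x)=2RB_3e^{2\Psi_0}\sup_{n\ge0}e^{\Psi_n}\gamma^{J_{0,n}}\vartheta^{-n}.
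\]
Applying \eqref{all} to $g-\nu_x(g)h_x$ gives \eqref{gap}. The other bounds in the definition of a gap are clear. By Lemma~\ref{times}(2) and Birkhoff's theorem,
\[
\Psi_t=o(|t|),\qquad J_{s,s+n}=m(G')n+o(|s|+n).
\]
Hence $C$ is finite and tempered.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{bounded}]
Apply the preceding proof to the structure of Proposition~\ref{lyap}(2). By Lemma~\ref{cones}(3), the norms $\|\cdot\|_W$ and $\|\cdot\|_\alpha$ are equivalent up to the tempered factor $3wH$. Increasing $\vartheta$ absorbs this factor at time $\theta^nx$, so we get a tempered gap on $\cH_\alpha(E_x^\infty)$.

The mass $v(x)=\nu_x(\1)$ lies in $[1/w(x),1]$. Replace $\nu$, $h$ and $\lambda$ by $\nu/v$, $vh$ and $\lambda v/(v\circ\theta)$. Then \eqref{gap} persists with $C$ multiplied by $w$. The new eigenvalue is at most $\|\pf_x\1\|_\infty$, and the Birkhoff averages of its logarithm have the same finite limit as before. So its logarithm is integrable.
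\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}, $(1)\Rightarrow(2)$]
Use Proposition~\ref{lyap}(3). Now $J_{s,t}=t-s$, and $\Psi$, $H$, $w$ and $\log\lambda$ are bounded. The last two proofs thus give a uniform gap with $\vartheta=\gamma$, and ergodicity is not used. Before the final normalization, which does not change $\mu$, we have for $b\in F$
\[
\nu_x([a])\ge\frac{\min_{b'\in F}Z_n(x;a,b')}{B\lambda_x^n},\qquad
\inf_{[a]}h_{\theta^nx}\ge\frac{Z_n(x;b,a)}{2B_1\lambda_x^n}.
\]
By (M), it follows that $\essinf\mu_x([a])>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unique}]
In all three cases $\cB_x=\cB_x(W)$ as sets, so we may prove uniqueness for the weighted gap. Let $\nu'$ be conformal and integrate $\cB_x$, normalized by $\nu'_x(W_x)=1$. Then $\nu'_n\circ\npf_x^n=c_n\nu'_x$ for some $c_n>0$, and \eqref{gap} yields
\[
|c_n\nu'_x(g)-\nu_x(g)\nu'_n(h_n)|\le C(x)\vartheta^n\|g\|_W .
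\]
Comparing this with the case $g=W_x$ gives $(\nu'_x(g)-\nu_x(g))\,\nu'_n(h_n)\to0$. By Poincar\'e recurrence, $\nu'_n(h_n)$ does not tend to $0$. Hence $\nu'=\nu$.

If $h'$ is another normalized equivariant family, then $\|h'_0-h_0\|\le C_{-n}\vartheta^n\|h'_{-n}\|$. By recurrence, the right side tends to $0$ along a subsequence.

The correlation equals $\nu_n\bigl(f\cdot(\npf_x^n(gh_x)-\nu_x(gh_x)h_n)\bigr)$. In each of the three cases, $\nu_n(|\cdot|)\le\|\cdot\|$ and $\|gh_x\|\le\|g\|_\alpha\|h_x\|$. So \eqref{gap} gives the stated bound.
\end{proof}

\section{Necessity}

Suppose that an admissible family carries a spectral gap, and fix a letter $a$. Choose $L\ge2$ and a set $G$ of positive measure on which
\begin{equation}\label{G}
C,\ D_a,\ H\le L,\qquad\nu_x([a]),\ \mu_x([a]),\ \sup_{[a]}h_x\ge1/L .
\end{equation}
Let $J_n(x)$ be the number of $G$-times in $[0,n)$. For $T>0$, put
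\[
\cN_xg=\npf_x\bigl(e^{-T\1_G(x)\1_{[a]}}g\bigr).
\]
The next proposition does not use ergodicity.

\begin{prop}\label{perturb}
For all sufficiently small $T>0$ there are $L'$, $n_0$ and $\gamma\in(0,1)$ such that, whenever $x,\theta^nx\in G$,
\begin{align}
|\log Z_n(x;a,a)-\log\lambda_x^n|&\le L'&&(n\ge n_0),\label{Zl}\\
\|\cN_x^ng\|&\le L'\gamma^{J_n(x)}\|g\|&&(g\in\cB_x).\label{N}
\end{align}
\end{prop}

\begin{proof}
By \eqref{gap}, $\sup_{[a]}\npf_x^n\1_{[a]}$ differs by at most $L^3\vartheta^n$ from $\nu_x([a])\sup_{[a]}h_{\theta^nx}$. The latter lies in $[L^{-2},L^4]$. Together with \eqref{super}, this gives \eqref{Zl}.

Put $\Pi g=g-\nu_x(g)h_x$. On $\ker\nu_x$, define
\[
\|r\|_*=\sup_{n\ge0}\vartheta^{-n}\|\npf_x^nr\| .
\]
Then $\|r\|\le\|r\|_*$, $\|\npf_xr\|_*\le\vartheta\|r\|_*$ and $\|\Pi g\|_*\le C(x)\|g\|$. With $\beta=1/(2L^4)$, let
\[
Q_x(g)=|\nu_x(g)|+\beta\|\Pi g\|_* .
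\]
For $x\in G$, the norms $Q_x$ and $\|\cdot\|$ are uniformly equivalent. For $x\notin G$, we have $Q_{\theta x}(\cN_xg)\le Q_x(g)$.

Now let $x\in G$, put $\delta=1-e^{-T}$, and write $g=yh_x+r$ with $y\in\mathbb R$ and $\nu_x(r)=0$. Then $\cN_xg=\npf_x(g-\delta\1_{[a]}g)$. By \eqref{G},
\begin{align*}
|\nu_{\theta x}(\cN_xg)|&\le(1-\delta/L)|y|+\delta L^3\|r\|_*,\\
\|\Pi\cN_xg\|_*&\le\vartheta\|r\|_*+\delta L^3(|y|+\|r\|_*).
\end{align*}
Therefore
\[
Q_{\theta x}(\cN_xg)\le\Bigl(1-\frac\delta{2L}\Bigr)|y|+\Bigl(\vartheta+\delta L^3+\frac{\delta L^3}\beta\Bigr)\beta\|r\|_* .
\]
For small $\delta$ this is at most $\gamma Q_x(g)$, where $\gamma=1-\delta/(2L)$. Iteration gives \eqref{N}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The implications $(3)\Rightarrow(4)$ and $(2)\Rightarrow(1)$ are trivial. Assume (4), and let $r_k\ge k$ be the return times to $G$. By Kac's formula,
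\[
\int_G|\log\lambda_x^{r_k(x)}|\,dm\le k\int|\log\lambda|\,dm .
\]
So \eqref{Zl} shows that $\ph$ is tame with $Y=G$. Take $G_0$ from Lemma~\ref{pressure} with $F=\{a\}$ and $m(G\cap G_0)>0$. Letting $n\to\infty$ along $(G\cap G_0)$-times in \eqref{Zl}, we find $P(\ph)=\int\log\lambda\,dm<\infty$.

Along the same times, the partition function of $\ph-T\1_{[a]}$ from $a$ to $a$ is at most
\[
\lambda_x^n\sup_{[a]}\cN_x^n\1_{[a]}\le L^2L'\lambda_x^n\gamma^{J_n(x)}.
\]
Hence $P(\ph-T\1_{[a]})\le P(\ph)+m(G)\log\gamma<P(\ph)$ for small $T>0$. The strict inequality extends to all $T>0$ by monotonicity. This is (2).
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{bounded} and~\ref{uniform}]
Let the gap be carried by $\cH_\alpha(E_x^\infty)$. Since $\pf^n_{\{a\},x}\1\le\lambda_x^n\cN_x^n\1$, inequality \eqref{N} gives
\begin{equation}\label{kill}
\|\pf^n_{\{a\},x}\1\|_\infty\le L'\lambda_x^n\gamma^{J_n(x)}\qquad(x,\theta^nx\in G).
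\end{equation}
In the setting of Theorem~\ref{bounded}, $\ph$ is tame by Theorem~\ref{main}. Kingman's theorem and \eqref{kill} give
\[
\inf_n\frac1n\int\log\|\pf^n_{\{a\},x}\1\|_\infty\,dm\le P(\ph)+m(G)\log\gamma ,
\]
which implies \eqref{avg}.

Under condition (2) of Theorem~\ref{uniform}, we have $\nu_x([a])\ge\mu_x([a])/C$ and $\sup_{[a]}h_x\ge\mu_x([a])$. So \eqref{G} holds with $G=X$ for large $L$. By \eqref{kill} and \eqref{Zl},
\[
\|\pf^n_{\{a\},x}\1\|_\infty\le L'e^{L'}\gamma^nZ_n(x;a,a)\qquad(n\ge n_0).
\]
For large $n$ this is \eqref{Cstar}, with $F=\{a\}$.
\end{proof}

\end{document}
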